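\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\newcommand{\bdd}{\partial}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}

\begin{document}

\title[Tomova's distance bound]{A short proof of Tomova's distance bound for knot complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a bridge surface for a knot $K$ in a closed orientable 3--manifold $M$, and let $P$ be a Heegaard surface of genus at least two for the exterior of $K$. We give a short proof of Tomova's theorem that either
\begin{itemize}
\item $d(P)\leq 2-\chi(Q-N(K))$, or
\item an isotopy of $K$ turns $Q$ into a Heegaard surface for the knot exterior, isotopic to a possibly stabilized copy of $P$.
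\end{itemize}
The proof uses no earlier distance bound and no theory of weak reduction. It also shows that $M$ need not be irreducible.
\end{abstract}

\maketitle

\section{Introduction}

A closed surface $P$ that cuts a compact orientable 3--manifold into two compression bodies is called a {\em Heegaard surface}. Suppose $P$ has genus at least two. The isotopy classes of essential simple closed curves in $P$ are the vertices of a graph, in which two classes are adjacent if they have disjoint representatives. Each compression body determines a set of vertices, namely the curves that bound disks in it. Hempel \cite{Hem} defined the {\em distance} $d(P)$ to be the distance in the graph between these two sets.

Other surfaces in the manifold tend to bound $d(P)$ from above. Hartshorn \cite{Hart} proved this for closed essential surfaces, and Scharlemann \cite{ScProx} for essential surfaces with boundary. Scharlemann and Tomova \cite{ScTo} proved it for a second Heegaard surface that is not a stabilization of $P$. For a knot exterior one would like to use a bridge surface of the knot. Johnson and Thompson \cite{JTh} and Kobayashi and Rieck \cite{KR} did so under additional hypotheses. The general statement is due to Tomova \cite{To}, who proved it for irreducible $M$.

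\begin{thm}\label{thm:main}
Suppose $M$ is a closed orientable 3--manifold, $K\subset M$ is a knot with bridge surface $Q$, and $P$ is a Heegaard surface for $M-N(K)$ with $g(P)\geq 2$. Then at least one of the following holds:
\begin{itemize}
\item $d(P)\leq 2-\chi(Q-N(K))$;
\item there is an isotopy of $K$ off $Q$ after which $Q$ is a Heegaard surface for the knot exterior, isotopic there to a possibly stabilized copy of $P$.
\end{itemize}
\end{thm}

The proof in \cite{To} analyzes a graphic with nine labels. It relies on the distance bounds of \cite{ScProx} and \cite{ScTo}, on the study of bicompressible surfaces in \cite{ScProx}, and on a structure theorem for c-strongly compressible bridge surfaces. None of these is used here.

The starting point is that the second conclusion does not involve the knot. It says only that $Q$ is isotopic {\em in $M$} to a possibly stabilized copy of $P$, because $K$ can be carried along by such an isotopy. The two alternatives can therefore be established in different manifolds. We sweep out $M$ by copies of $Q$ and compare each copy with a family of parallel copies of $P$, called levels. If some copy of $Q$ meets every level essentially, an Euler characteristic count in $M-N(K)$ gives the bound. If not, some copy of $Q$ separates a pair of spines for the splitting of $M$ along $P$. We then forget $K$, and Haken's lemma shows that $Q$ is a stabilization of $P$.

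The closest earlier work is Johnson's. The dichotomy just described is his distinction between ``splitting'' and ``spanning'' sweep-outs \cite{Jo1,Jo2}, which builds on Rubinstein and Scharlemann \cite{RS} and was extended to pairs of bridge surfaces by Johnson and Tomova \cite{JTo}. Proposition \ref{prop:separate} and its proof by amalgamation are also essentially in \cite{Jo1}, for irreducible $M$. We give a complete proof, shortened by working with a single connected surface of least genus. The idea of bounding distance by following level curves through saddles appears in \cite{BS,Li,Jo2}. What we add is the observation above, which lets Johnson's method replace the theory of c-strong compression, and the count in Lemma \ref{lem:nolabel}, which requires no preliminary isotopy of $Q$ and no cut disks.

\section{Definitions and Notation}\label{sec:defin}

Throughout, $M$ is closed, connected and orientable, and $N(\cdot)$ denotes a regular neighborhood. We take closures of complements without comment, and write $Z_K=Z-N(K)$ for $Z\subset M$. The surface $P$ has genus at least two and divides $M$ into handlebodies $A$ and $B$, where $K\subset A$ and $A_K$ is a compression body. Let $\mcA$ and $\mcB$ be the sets of essential curves in $P$ that bound disks in $A_K$ and in $B$ respectively. Both are nonempty, and $d(P)=d(\mcA,\mcB)$.

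A {\em bridge surface} $Q$ divides $M$ into handlebodies $X$ and $Y$, each meeting $K$ in a nonempty collection of arcs that are simultaneously parallel into $Q$. In particular $\chi(Q_K)\leq 0$. A {\em spine} of a handlebody is a graph of which it is a regular neighborhood. Joining a spine of $X$ to each arc of $K\cap X$ by a suitable edge gives a graph $\Sigma_{(X,K)}$, and similarly we get $\Sigma_{(Y,K)}$, so that the complement of these two graphs in $(M,K)$ is $(Q,Q\cap K)\times\mathbb{R}$.

Let $V$ be a compact orientable 3--manifold with connected boundary. A {\em tunnel system} for $V$ is a possibly empty finite graph $\tau\subset V$ such that $\tau$ meets $\bdd V$ only in vertices of valence one, every component of $\tau$ meets $\bdd V$, and $V-N(\tau)$ is a handlebody. Equivalently, $\bdd V\cup\tau$ is a spine of the compression body in a Heegaard splitting of $V$.

Suppose a closed connected surface $F$ divides $M$ into $U$ and $V$, and let $\sigma\subset U$ and $\tau\subset V$ be disjoint tunnel systems. Then
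\begin{equation}\label{eq:amalg}
(U-N(\sigma))\cup N(\tau)\qquad\text{and}\qquad (V-N(\tau))\cup N(\sigma)
\end{equation}
are complementary handlebodies. Any surface isotopic in $M$ to their common boundary is called an {\em amalgamation along $F$} \cite{Schu}. Isotopies and edge slides of one tunnel system, in which ends may travel along $F$, can be made to avoid the ends of the other by general position. So these moves do not change the amalgamation up to isotopy; see also \cite[Proposition 3.1]{La}.

Apart from Dehn's lemma and Cerf's general position theorem, which is recalled in Section \ref{sec:sweep}, we need three classical results. The first is Haken's lemma for disks.

\begin{thm}\cite[Lemma 1.1]{CG}\label{thm:haken}
If $V$ is irreducible and $D\subset V$ is a compressing disk for $\bdd V$, then any tunnel system for $V$ can be moved off $D$ by isotopies and edge slides.
\end{thm}

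In \cite{CG} the conclusion is that, after an isotopy, $D$ meets the compression body in one spanning annulus and misses a complete system of meridian disks for it. Such an annulus misses a spine, and any two spines differ by isotopies and edge slides \cite[Section 2.4]{ScSurvey}. This gives the form above.

The second result says that Heegaard splittings of handlebodies are standard.

\begin{thm}\cite[Corollary 2.12]{ScTh}\label{thm:standard}
If $\sigma$ is a tunnel system for a handlebody $U\subset M$, then $\bdd(U-N(\sigma))$ is isotopic to a possibly stabilized copy of $\bdd U$.
\end{thm}

\begin{thm}\cite[Section 3]{Wa}\label{thm:product}
A closed connected orientable incompressible surface of positive genus in $P\times I$ is isotopic to $P\times\{\frac12\}$.
\end{thm}

\section{Preliminary results}\label{sec:prelim}

The knot plays no part in this section. We regard $P$ and $Q$ simply as Heegaard surfaces for $M$.

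\begin{lemma}\label{lem:compress}
Suppose $Q$ is an amalgamation along $F$ and both sides of $F$ are irreducible. Let $F'$ be a component of the surface obtained by compressing $F$ along a disk $D$. If $F'$ separates $M$, then $Q$ is an amalgamation along $F'$.
\end{lemma}

\begin{proof}
Use the notation of \eqref{eq:amalg}, with $D\subset V$. By Theorem \ref{thm:haken} we may assume that $\tau$ misses $N(D)$, and by general position that $\sigma$ does too. Since $F'$ separates $M$, it is the entire boundary of a component $V'$ of $V-N(D)$. Put $U'=M-V'$ and $\tau'=\tau\cap V'$.

Cutting the handlebody $V-N(\tau)$ along $D$ gives one or two handlebodies. One of them is $V'-N(\tau')$, so $\tau'$ is a tunnel system for $V'$. Call the other one $H$, with $H=\emptyset$ if there is only one.

The set $N(\sigma)\cup N(D)\cup H$ is made of handlebodies glued along disks. It meets $F'$ in disks, and each of its components meets $F'$. It is therefore a regular neighborhood in $U'$ of a graph $\sigma'$, every component of which has an end on $F'$. Its complement in $U'$ is $(U-N(\sigma))\cup N(\tau-\tau')$, which is a handlebody. Hence $\sigma'$ is a tunnel system for $U'$. By construction, $\sigma'$ and $\tau'$ determine the same two handlebodies \eqref{eq:amalg} as $\sigma$ and $\tau$.
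\end{proof}

\begin{prop}\label{prop:separate}
Let $W\cong P\times I$ be a collar of a surface isotopic to $P$ in $M$. If $Q$ lies in the interior of $W$ and separates its two ends, then $Q$ is isotopic in $M$ to a possibly stabilized copy of $P$.
\end{prop}

\begin{proof}
Consider the closed connected surfaces in the interior of $W$ that separate its ends and along which $Q$ is an amalgamation. The surface $Q$ itself is one, with empty tunnel systems. Let $F$ be one of least genus. Denote its sides by $U$ and $V$, and the two handlebodies forming $M-W$ by $A'\subset U$ and $B'\subset V$.

Both $U$ and $V$ are irreducible. Indeed, a sphere in the interior of $V$ bounds a ball in the handlebody $M-A'$. The connected set $U$ misses the sphere and contains $A'$, so it misses the ball. The argument for $U$ is the same.

A closed connected surface separates the ends of $W$ exactly when it is nonzero in $H_2(W;\mathbb{Z}_2)$. So if $F$ could be compressed in $W$, some component $F'$ of the result would again separate the ends. It would have smaller genus than $F$, and Lemma \ref{lem:compress} would contradict the choice of $F$. Thus $F$ is incompressible in $W$. It is not a sphere, as $W$ is irreducible. By Theorem \ref{thm:product}, $F$ is isotopic to $P$, and so $U$ and $V$ are handlebodies.

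Let $\sigma$ and $\tau$ be as in \eqref{eq:amalg}. By Theorem \ref{thm:standard}, the surface $F_1=\bdd(U-N(\sigma))$ is a possibly stabilized copy of $F$. On its other side lies the handlebody $V_1=V\cup N(\sigma)$. The graph $\tau$ is a tunnel system for $V_1$, and $\bdd(V_1-N(\tau))$ is isotopic to $Q$. By Theorem \ref{thm:standard} again, $Q$ is a possibly stabilized copy of $F_1$.
\end{proof}

\section{Configurations of $P$ and $Q$}\label{sec:config}

Fix a collar $P\times[0,1]$ of $P$ in $M_K$. The {\em level} $P_s=P\times\{s\}$ divides $M$ into handlebodies $A_s\supset K$ and $B_s$, with $A_s$ growing as $s$ increases. We identify each level with $P$. Extend the coordinate $s$ to a smooth function $f\colon M\to\mathbb{R}$ with $f^{-1}[0,1]=P\times[0,1]$.

Suppose $P_s$ is transverse to $Q$. We give this level
\begin{itemize}
\item the label $X$ if $P_s\cap Y$ lies in a union of disjoint disks in $P_s$;
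\item the label $Y$ if $P_s\cap X$ lies in a union of disjoint disks in $P_s$.
\end{itemize}
These are Johnson's conditions ``mostly below'' and ``mostly above''. The level has a label if and only if every curve of $P_s\cap Q$ is inessential in $P_s$. Let $r(s)$ be the rank of the image of $H_1(P_s\cap X)$ in $H_1(P_s)$. A level labelled $X$ has $r=2g(P)$, and a level labelled $Y$ has $r=0$.

\begin{lemma}\label{lem:tangency}
Suppose $s,s'\in[0,1]$ are regular values of $f|_Q$, and that between them there is at most one critical point, which is nondegenerate. Then $|r(s)-r(s')|\leq 1$, and the curve systems $P_s\cap Q$ and $P_{s'}\cap Q$ can be isotoped in $P$ to be disjoint.
\end{lemma}

\begin{proof}
Up to isotopy in $P$, one of the subsurfaces $P_s\cap X$ and $P_{s'}\cap X$ is obtained from the other by attaching at most one handle. This changes the rank by at most one. Shrinking the smaller subsurface into its own interior makes the two boundaries disjoint.
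\end{proof}

\begin{lemma}\label{lem:bothlabels}
If one level has the label $X$ and another has the label $Y$, then $Q$ is isotopic in $M$ to a possibly stabilized copy of $P$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $P_s$ is labelled $X$ and $P_{s'}$ is labelled $Y$, with $s<s'$. There is a graph in $P_s$ that becomes a spine of the handlebody $A_s$ when it is pushed slightly inward. (This spine has nothing to do with $K$.) Before pushing, isotope the graph in $P_s$ off the disks containing $P_s\cap Y$. The result is a spine of $A_s$ in the interior of $X$. In the same way $B_{s'}$ has a spine in the interior of $Y$. The exterior of these two spines is a collar of a surface isotopic to $P$, and $Q$ separates its ends. Now apply Proposition \ref{prop:separate}.
\end{proof}

\begin{lemma}\label{lem:nolabel}
Suppose that $f|_Q$ is a Morse function with distinct critical values, and that $Q$ is disjoint from curves $\alpha\subset P_0$ and $\beta\subset P_1$ with $\alpha\in\mcA$ and $\beta\in\mcB$. If no level has a label, then $d(P)\leq 2-\chi(Q_K)$.
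\end{lemma}

\begin{proof}
Put $m=d(P)$. Since $\chi(Q_K)\leq 0$, we may assume that $m\geq 3$. In this proof ``essential'' always means essential in $P$.

Choose regular values $0=s_1<\dots<s_n=1$ with at most one critical value between neighbors. (If $0$ or $1$ is critical, first shorten the collar slightly.) Let $C_k$ be the set of essential curves in $P_{s_k}\cap Q$, and put $C_0=\{\alpha\}$ and $C_{n+1}=\{\beta\}$. Each $C_k$ is nonempty. By Lemma \ref{lem:tangency} and the hypothesis on $\alpha$ and $\beta$,
\begin{equation}\label{eq:adjacent}
\text{any two curves in $C_k\cup C_{k+1}$ are at distance at most one.}
\end{equation}
Let $j$ be the least index such that $C_j$ meets $\mcB$, and let $i\leq j$ be the greatest index such that $C_i$ meets $\mcA$. Then $j-i\geq 3$, and no curve of $C=C_{i+1}\cup\dots\cup C_{j-1}$ belongs to $\mcA\cup\mcB$. For $c\in C$ define
\[
\phi(c)=\min\{d(\mcA,c),\,m-1\}.
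\]
By \eqref{eq:adjacent}, $\phi$ equals $1$ on $C_{i+1}$, equals $m-1$ on $C_{j-1}$, and skips no integer in between. So $\phi$ takes $m-1$ values, and it suffices to show that it takes at most $1-\chi(Q_K)$ values.

The levels $P_{s_{i+1}},\dots,P_{s_{j-1}}$ cut $M_K$ into a bottom region, a top region and some product regions. Cut $Q_K$ along these levels, and cap off with a disk each boundary circle that comes from an inessential level curve. Call the resulting abstract connected surfaces {\em pieces}. Sending each cap to the disk that its boundary bounds in a level, we obtain a map of each piece into one of the regions.

\medskip
{\bf Claim:} If the boundary of a piece $S$ contains a curve of $C$, then $\phi$ takes at most $1-\chi(S)$ values on the curves of $C$ in $\bdd S$.
\medskip

First, $S$ is not a disk. Otherwise its boundary would be a curve of some $C_k\subset C$ that is null-homotopic in $(A_{s_k})_K$ or in $B_{s_k}$, and by Dehn's lemma this curve would belong to $\mcA\cup\mcB$. Hence $\chi(S)\leq 0$. If $S$ maps to the bottom or the top region, we are done, because $\phi$ is constant on $C_{i+1}$ and on $C_{j-1}$. If $S$ maps to a product region, then $\phi$ takes at most two values on $\bdd S$ by \eqref{eq:adjacent}. This is enough unless $S$ is an annulus. In that case its two boundary curves are homotopic in $P$, hence isotopic, and $\phi$ takes one value on them. This proves the claim.

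Now glue the pieces back together along the curves of $C$. The result is a surface $Q'$ obtained abstractly from $Q_K$ by surgery on circles. Let $T_1,\dots,T_p$ be the components of $Q'$ that contain a curve of $C$, so $p\geq 1$. Assemble $T_l$ one piece at a time, each new piece sharing a curve with an earlier one. By the claim, the first piece $S$ contributes at most $1-\chi(S)$ values of $\phi$, and each later piece $S$ contributes at most $-\chi(S)$ new values. Thus $\phi$ takes at most $1-\chi(T_l)$ values on $T_l$.

Finally, consider the sum of $2-\chi(T)$ over the components $T$ of a surface. Its terms are nonnegative. Surgery on a separating circle preserves the sum, and surgery on a nonseparating circle lowers it. Since $Q_K$ is connected,
\[
m-1\;\leq\;\sum_{l=1}^p\bigl(1-\chi(T_l)\bigr)\;\leq\; 2-\chi(Q_K)-p\;\leq\; 1-\chi(Q_K).\qedhere
\]
\end{proof}

\section{Sweep-outs}\label{sec:sweep}

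We now let $Q$ move. By an isotopy fixing $K$, make $\Sigma_{(X,K)}$ and $\Sigma_{(Y,K)}$ transverse to $P$, with $\Sigma_{(X,K)}$ meeting both sides of $P$. Removing thin neighborhoods of these graphs leaves a product $Q\times[0,1]$ in which $K$ is vertical. Each $Q_t=Q\times\{t\}$ is a bridge surface isotopic to $Q$, with the same number of punctures. Call its sides $X_t$ and $Y_t$, so that $X_0$ and $Y_1$ are the two thin neighborhoods. Then
\begin{enumerate}
\item[(a)] $P\cap X_0$ and $P\cap Y_1$ are unions of disjoint disks.
\end{enumerate}

Take a collar $P\times[0,1]$ with $P_{1/2}=P$, and choose compressing disks for $P_0$ in $A_0-K$ and for $P_1$ in $B_1$. An isotopy supported in $M-(P\cup K)$ shrinks these two disks and moves them into the interior of $X_0$. Apply this isotopy to the collar. Then
\begin{enumerate}
\item[(b)] there are curves $\alpha\subset P_0$ and $\beta\subset P_1$, with $\alpha\in\mcA$ and $\beta\in\mcB$, that are disjoint from every $Q_t$.
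\end{enumerate}

Let $f$ be as in Section \ref{sec:config} and put $f_t=f|_{Q_t}$. Cerf's theorem \cite{Ce}, used in this way in \cite{RS}, gives the following after an arbitrarily small perturbation of $f$. For all but finitely many {\em exceptional} $t$, the function $f_t$ is Morse with distinct critical values. At an exceptional $t$ the only failure is either one birth-death point, or one pair of nondegenerate critical points with the same value. Adding a small constant to $f$, we may also assume that $0$ and $1$ are regular values of $f_t$ for each exceptional $t$. These changes move $P$ and its collar by a small isotopy, so (a) and (b) remain true.

Let $I_X$ be the set of $t\in[0,1]$ for which some level has the label $X$ with respect to $Q_t$, and define $I_Y$ similarly. Write $r(s,t)$ for the rank $r(s)$ computed with respect to $Q_t$.

\begin{lemma}\label{lem:sweep}
If $d(P)>2-\chi(Q_K)$, then $I_X\cap I_Y\neq\emptyset$.
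\end{lemma}

\begin{proof}
Both sets are open in $[0,1]$, by transversality. By (a), $0\in I_Y$ and $1\in I_X$. By (b) and Lemma \ref{lem:nolabel}, every nonexceptional $t$ lies in $I_X\cup I_Y$. The closures of $I_X$ and $I_Y$ therefore cover $[0,1]$, and so they have a common point $u$. If $u$ lies in one of the two open sets, then that set meets the other and we are done.

Suppose instead that no level is labelled at time $u$. Then $u$ is exceptional. Choose regular values $0=s_1<\dots<s_n=1$ of $f_u$ with at most one critical value between neighbors. For $t\neq u$ close to $u$, the levels $P_{s_i}$ are still transverse to $Q_t$ and unlabelled, and $r(s_i,t)=r(s_i,u)$. Each interval $(s_i,s_{i+1})$ contains at most one critical value of $f_t$, except that the interval $(s_k,s_{k+1})$ where $f_u$ degenerates, if there is one, may contain two.

If $P_s$ is labelled at such a time $t$, then $s$ is separated from every $s_i$ by a critical value of $f_t$. So $s$ lies between the two critical values in $(s_k,s_{k+1})$, and Lemma \ref{lem:tangency} gives
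\[
|r(s,t)-r(s_k,u)|\leq 1.
\]
Both labels occur at times arbitrarily close to $u$. Hence $r(s_k,u)$ is within one of both $0$ and $2g(P)$. This is impossible, since $g(P)\geq 2$.
\end{proof}

We restate the theorem before completing its proof. As usual, an isotopy of $K$ is taken to be ambient, and it identifies the exteriors of the knot before and after.

\begin{mainthm}
Suppose $M$ is a closed orientable 3--manifold, $K\subset M$ is a knot with bridge surface $Q$, and $P$ is a Heegaard surface for $M_K$ with $g(P)\geq 2$. Then at least one of the following holds:
\begin{itemize}
\item $d(P)\leq 2-\chi(Q_K)$;
\item there is an isotopy of $K$ off $Q$ after which $Q$ is a Heegaard surface for the knot exterior, isotopic there to a possibly stabilized copy of $P$.
\end{itemize}
\end{mainthm}

\begin{proof}
Suppose $d(P)>2-\chi(Q_K)$. By Lemma \ref{lem:sweep}, both labels occur for some $Q_t$. By Lemma \ref{lem:bothlabels}, $Q_t$, and hence $Q$, is isotopic in $M$ to a possibly stabilized copy $P'$ of $P$. The stabilizations can be performed in a ball disjoint from $N(K)$, so we may take $P'$ to be a possibly stabilized copy of $P$ as a Heegaard surface for $M_K$. An ambient isotopy of $M$ taking $P'$ to $Q$ moves $K$ off $Q$ and carries the pair $(M_K,P')$ to the new knot exterior together with $Q$. This is the second conclusion.
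\end{proof}

Stabilization does not lower genus, so we also recover the following consequence, noted in \cite{To}.

\begin{cor}
In the setting of Theorem \ref{thm:main}, if $g(Q)<g(P)$ then $d(P)\leq 2-\chi(Q_K)$.
\end{cor}

\end{document}
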